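# Smoothed particle hydrodynamics at low Mach number as a capillary fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spurious surface tension of standard smoothed particle hydrodynamics. When the smoothing length $h$ and the Mach number $\varepsilon$ vanish at the same rate, a modulated energy argument shows that the particles converge to smooth solutions of an incompressible Korteweg system, with an explicit capillarity coefficient. We also obtain sharp conditions for recovering the Euler equations: $h\ll\varepsilon$ for smooth flows that increase entropy gradients, and $h\ll\varepsilon^2$ for a sheared contact discontinuity. The pressure–entropy variant of the method needs neither condition.

## 1. Introduction

Smoothed particle hydrodynamics (SPH) represents a gas by particles whose densities are kernel averages over their neighbours [GM, Lu]. It is a standard tool in astrophysics and engineering. In subsonic flows it has a well-known defect: regions of different entropy behave as if separated by a surface tension, and they resist mixing [Ag, Pr, Sp]. This article determines the force responsible, the equation that the particles solve because of it, and the resolution needed to remove it.

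### 1.1. Problem description

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, with an ideal gas of adiabatic exponent $\gamma>1$. Each of $N$ particles has a position $x_i$, a velocity $v_i$, a constant mass $m_i>0$ and a constant specific entropy $s_i$. Given a kernel $W$ and $0<h\le1/4$, set $W_h=h^{-d}W(\cdot/h)$, $W_{ij}=W_h(x_i-x_j)$, and
$$\rho_i=\sum_jm_jW_{ij},\qquad P_i=e^{\gamma s_i}\rho_i^\gamma .$$
Standard SPH at Mach number $\varepsilon$, in its density–entropy form [SH] with a common smoothing length, is the system
$$\dot x_i=v_i,\qquad \dot v_i=-\frac1{\varepsilon^2}\sum_jm_j\Big(\frac{P_i}{\rho_i^2}+\frac{P_j}{\rho_j^2}\Big)\nabla W_h(x_i-x_j).\tag{1.1}$$
Equivalently, $m_i\dot v_i=-\varepsilon^{-2}\nabla_{x_i}E$, and $\mathcal K+\varepsilon^{-2}E$ is conserved, where
$$\mathcal K=\frac12\sum_im_i|v_i|^2,\qquad E=\frac1{\gamma-1}\sum_i\frac{m_iP_i}{\rho_i}.$$

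We take $W\in C^2(\mathbb R^d)$ radial, positive in the open unit ball, zero outside it, and of integral one. Then $\rho_i\ge m_iW_h(0)>0$, so solutions are global. Write $\hat W(\xi)=\int We^{-2\pi i\xi\cdot z}dz$ and $\langle\xi\rangle=1+|\xi|$. We always assume that, for some $r>d/2$,
$$c\langle\xi\rangle^{-2r}\le\hat W(\xi)\le C\langle\xi\rangle^{-2r}.\tag{W1}$$
The convergence statements also use
$$|\nabla\hat W(\xi)|\le C\langle\xi\rangle^{-2r-1}.\tag{W2}$$
The Wendland kernels used in practice [DA] satisfy (W1). Those built for dimension $d+2$ satisfy both conditions (Appendix A). An example for $d=2,3$ is the normalized function $(1-|z|)_+^5(1+5|z|)$.

For a signed measure $\mu$ on $\mathbb T^d$, let
$$\|\mu\|_h^2=\iint W_h(x-y)\,d\mu(x)\,d\mu(y)=\sum_{n\in\mathbb Z^d}\hat W(hn)|\hat\mu(n)|^2 .$$
We denote the Lebesgue measure by $1$.

Given initial fields $u^0,s^0$, choose points $x_i^0$ and volumes $\omega_i>0$ with $\sum_i\omega_i=1$, and set
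$$x_i(0)=x_i^0,\qquad v_i(0)=u^0(x_i^0),\qquad s_i=s^0(x_i^0),\qquad m_i=\omega_ie^{-s_i}.\tag{1.2}$$
Throughout, we assume $\sum_j\omega_jW_h(x_i^0-x_j^0)\le M$ for all $i$ and a fixed $M$. The sampling error is
$$\delta_N=\Big\|\sum_i\omega_i\delta_{x_i^0}-1\Big\|_h .$$
For a cubic lattice with $\omega_i=1/N$ and $Nh^d\ge1$, the assumption holds and
$$\delta_N^2=\sum_{n\ne0}\hat W(hN^{1/d}n)\le C(Nh^d)^{-2r/d}.$$

### 1.2. Relation with the spurious surface tension of SPH

Agertz et al. [Ag] showed numerically that SPH suppresses Kelvin–Helmholtz instabilities across density jumps. Price [Pr] traced this to entropy gradients and to a pressure error that makes unmixed states energetically favourable. Read, Hayfield and Agertz [RHA] also stressed errors due to irregular sampling. Springel [Sp, Section 5.6] measured a surface tension in simulations, and Valcke et al. [Va] found that the rolls can remain absent at low Mach number after the number of particles is increased. For smooth data and with dissipation, Tricco [Tr] observed convergence. Pressure-based formulations were proposed as a remedy in [RT, SM, Ho].

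These works rely on experiments and formal arguments. To our knowledge, the effective equation has not been identified, and no theorem says when the defect persists under refinement.

### 1.3. Relation with convergence results for particle methods

For fixed $h$, SPH converges to a nonlocal fluid model as $N\to\infty$ [DGP, Ev]. The joint limit $h\to0$, $N\to\infty$ was treated for quadratic pressure by Oelschläger [Oe] and by Franz and Wendland [FW]. Gwiazda, Skrzeczkowski and Woźnicki [GSW] recently obtained rates for the pressure $\rho^\gamma$, $\gamma\ge2$, by a relative entropy method. These limits concern barotropic flow at fixed Mach number, where the effect studied here is absent.

Our proof uses a modulated energy, as in Brenier's derivation of the incompressible Euler equations from particles [Br]. We correct it by a term that is linear in the particle distribution, a device used for Laguerre cell schemes in [GMN, Na]. Its continuous counterpart is a relative energy for Korteweg fluids [GLT], and Lemma 2.3 is a commutator estimate of the kind used in mean-field limits [Se].

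The main point is that the capillary energy, which does not appear in (1.1), is contained in the amount by which the particle volumes $m_i/\rho_i$ fail to fill the domain.

### 1.4. Continuous limit

For $\kappa\ge0$, consider the incompressible Korteweg system
$$\begin{cases}\rho(\partial_tu+u\cdot\nabla u)+\nabla p+\kappa\,\Delta s\,\nabla s=0,\\ \partial_ts+u\cdot\nabla s=0,\qquad\operatorname{div}u=0,\qquad\rho=e^{-s}.\end{cases}\tag{1.3}$$
For $\kappa=0$ these are the variable-density Euler equations. Given a solution, let $\Phi_t$ be the flow of $u$ and put
$$\mathrm{err}(t)=\sum_im_i\Big(|x_i(t)-\Phi_t(x_i^0)|^2+|v_i(t)-u(t,x_i(t))|^2\Big).$$
We say that the particles *converge* to the solution on $[0,T]$ if $\max_{[0,T]}\mathrm{err}\to0$. Finally, set
$$\alpha=\frac1d\int|z|^2W(z)\,dz,\qquad\kappa_h=\frac{\alpha h^2}{\varepsilon^2}.$$

**Theorem 1.1.** *Assume (W1) and (W2). Let $(u,s,p)$ be a smooth solution of (1.3) on $[0,T]$, with initial data $u^0,s^0$, and let $\bar\kappa>0$. There are $C,h_0>0$, depending only on this solution and on $T,\bar\kappa,M,W,\gamma,d$, such that the solution of (1.1)–(1.2) satisfies*
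$$\max_{[0,T]}\mathrm{err}\le C\Big(\varepsilon^2+|\kappa_h-\kappa|^2+\frac{\delta_N^2}{\varepsilon^2}\Big)$$
*whenever $h\le h_0$ and $\kappa_h\le\bar\kappa$.*

**Remark 1.2.** The coefficient $\kappa_h$ does not involve the number of neighbours, so better sampling does not reduce it. The capillary force cannot be absorbed into the pressure unless $\Delta s\nabla s$ is a gradient. For $d=2$ and $B=\sqrt\kappa\,\nabla^\perp s$, we have $B\cdot\nabla B=\frac12\nabla|B|^2-\kappa\Delta s\nabla s$. Thus (1.3) is ideal incompressible magnetohydrodynamics, with a fictitious magnetic field along the lines of constant entropy.

### 1.5. Resolution thresholds

The following statements concern sequences of discretizations, indexed by $N$, along which $h,\varepsilon\to0$. The first holds at arbitrary times and does not require a solution of (1.3).

**Theorem 1.3.** *Assume (W1). Let $u^0,s^0$ be smooth, $\kappa_h\to\kappa\in(0,\infty]$ and $\delta_N/h\to0$. Let $t_N\ge0$ be any times. There are a subsequence and a function $s_*\in H^1(\mathbb T^d)$, equimeasurable with $s^0$, such that*
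$$\sum_i\omega_i\Psi(x_i(t_N),s_i)\to\int\Psi(x,s_*(x))\,dx\quad\text{for all continuous }\Psi,\tag{1.4}$$
*and*
$$\int|\nabla s_*|^2\le\int|\nabla s^0|^2+\frac1\kappa\int e^{-s^0}|u^0|^2 .\tag{1.5}$$

So the particles never mix in this regime. For example, let $s^0=\cos2\pi x_2$ and $\kappa=\infty$. Then $s_*$ gives equality in Poincaré's inequality, so $s_*=\sum_jc_j\cos(2\pi x_j+\theta_j)$. Equimeasurability gives $\sum c_j^2=\sum|c_j|=1$, so only one term is present. Whatever the initial velocity, the layers stay flat at all times and no Kelvin–Helmholtz roll forms.

**Theorem 1.4.** *Assume (W1), (W2) and $\delta_N/\varepsilon\to0$. Let $(u,s,p)$ be a smooth solution of (1.3) with $\kappa=0$ on $[0,T]$, such that $\int|\nabla s(t_*)|^2>\int|\nabla s^0|^2$ for some $t_*\le T$. The particles converge to it on $[0,T]$ if and only if $h/\varepsilon\to0$.*

For a discontinuous entropy the threshold is stricter. Let $\Omega\subset\mathbb T^d$ be a smooth open set with unit normal $\mathbf n$. Let $s^0=s_+$ in $\Omega$ and $s^0=s_-\ne s_+$ outside. Let $\psi$ be smooth and periodic, with $\psi'(x_2)\mathbf n_1\not\equiv0$ on $\partial\Omega$. Then
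$$u=\psi(x_2)e_1,\qquad s(t)=s^0\circ\Phi_t^{-1},\qquad p=0\tag{1.6}$$
solves (1.3) with $\kappa=0$. It is also an exact constant-pressure solution of the compressible Euler equations at every Mach number.

**Theorem 1.5.** *Assume (W1), (W2) and $\delta_N/\varepsilon\to0$. The particles converge to (1.6) on every bounded time interval if and only if $h/\varepsilon^2\to0$.*

The "only if" parts of Theorems 1.4 and 1.5 use (W1) alone.

The pressure–entropy method [Ho] replaces $E$ by
$$\tilde E=\frac1{\gamma-1}\sum_i\omega_i\Big(\sum_j\omega_jW_{ij}\Big)^{\gamma-1}.$$

**Theorem 1.6.** *Assume (W1) and (W2), and let the particles solve $m_i\ddot x_i=-\varepsilon^{-2}\nabla_{x_i}\tilde E$ with data (1.2). For any smooth solution of (1.3) with $\kappa=0$, and for (1.6),*
$$\max_{[0,T]}\mathrm{err}\le C(\varepsilon^2+\delta_N^2/\varepsilon^2)$$
*for all $h\le h_0$, with no relation between $h$ and $\varepsilon$.*

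We do not treat adaptive smoothing lengths, time stepping or artificial dissipation. Nor do we identify the limit of a contact discontinuity at the critical scale $h\sim\varepsilon^2$.

## 2. Analysis of the discrete model

In this section the positions are arbitrary. We only assume $|s_i|\le S$ and $\sum_i\omega_i=1$, where $\omega_i=m_ie^{s_i}$. Constants depend on $d,\gamma,W,S$ and on finitely many derivatives of the smooth functions involved. They never depend on $N,h,\varepsilon$ or the positions.

### 2.1. Internal energy

Define
$$V_i=\frac{m_i}{\rho_i},\qquad q_i=e^{s_i}\rho_i=\frac{\omega_i}{V_i},\qquad a_{ij}=\log\frac{\rho_j}{\rho_i},\qquad\nu=\sum_iV_i\delta_{x_i},\qquad\sigma=\nu-1,$$
and
$$F=E-\frac1{\gamma-1},\qquad\mathcal U=\sum_iV_iU(q_i),\qquad U(q)=\frac{q^\gamma-1-\gamma(q-1)}{\gamma-1}\ge0 .$$

**Lemma 2.1.** *We have $\sum_iV_i\le1$ and*
$$F=\mathcal U+\|\sigma\|_h^2+\sum_{i,j}V_iV_jW_{ij}(\cosh a_{ij}-1).\tag{2.1}$$

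*Proof.* Since $P_i=q_i^\gamma$ and $\sum V_iq_i=1$, we have $F=\mathcal U+1-\sum V_i$. The definition of $\rho_i$ reads
$$\sum_jV_jW_{ij}e^{a_{ij}}=1.\tag{2.2}$$
By symmetry, $\sum V_iV_jW_{ij}\cosh a_{ij}=\sum V_i$. Also $\|\sigma\|_h^2=\sum V_iV_jW_{ij}-2\sum V_i+1$. Hence the last two terms of (2.1), both nonnegative, add up to $1-\sum V_i$. ∎

The inequality $\sum V_i\le1$ is an analogue of the maximum diversity theorem of Leinster and Meckes [LM]. Here we need its exact remainder.

For values $f=(f_i)$ attached to the particles, write
$$\|f\|_\nu^2=\sum_iV_if_i^2,\qquad\|f\|^2=\sum_i\omega_if_i^2,\qquad\mathcal D(f)=\sum_{i,j}V_iV_jW_{ij}(f_i-f_j)^2 .$$
Call $i$ *regular* if $q_i\in[1/2,2]$, and call a pair regular if both indices are. Let $\lambda_i$ be the logarithm of the projection of $q_i$ onto $[1/2,2]$. Since $U(q)\ge c(q-1)^2$ on this interval and $U(q)\ge c(1+q^\gamma)$ outside it,
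$$\|\lambda\|_\nu^2+\sum_{i\text{ irregular}}V_i(1+q_i^\gamma)\le C\,\mathcal U,\qquad\sum_i|\omega_i-V_i|\le C\,\mathcal U^{1/2}.\tag{2.3}$$
The second bound also uses that its left side is at most $2$.

By (W1) and Cauchy–Schwarz, $|\int g\,d\mu|\le C\|g\|_{H^r}\|\mu\|_h$. Therefore, for smooth $g$,
$$\Big|\sum_i\omega_ig(x_i)-\int g\Big|\le C(\mathcal U^{1/2}+\|\sigma\|_h).\tag{2.4}$$

### 2.2. Kernel estimates

Let $\Theta_{ij}=h^{-d}\mathbf 1_{|x_i-x_j|\le h}$.

**Lemma 2.2.** *For all $x$, $\nu(B(x,h))\le Ch^d$. Consequently,*
$$\sum_jV_j\Theta_{ij}\le C,\qquad\|f\nu\|_h^2+\mathcal D(f)\le C\|f\|_\nu^2 .$$

*Proof.* If a ball of radius $h/4$ contains total mass $m>0$, each particle in it has $\rho_i\ge cmh^{-d}$. Its $\nu$-measure is thus at most $h^d/c$. Cover $B(x,h)$ by boundedly many such balls. The last inequality follows from $W_{ij}\le C\Theta_{ij}$ and $2|f_if_j|\le f_i^2+f_j^2$. ∎

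Call $k(x,y)$ *admissible* if it is a finite sum of kernels
$$h^{-d}K(z)\beta(x,z),\qquad z=(x-y)/h .$$
Here $\beta$ is smooth, with derivatives bounded on $\mathbb T^d\times B(0,2)$ uniformly in $h$. The function $K$ is $W$ or, when (W2) holds, an entry of $z\otimes\nabla W$. Write $(k\mu)(x)=\int k(x,y)\,d\mu(y)$.

**Lemma 2.3.** *For admissible $k$ and signed measures $\mu,\mu'$,*
$$\Big|\iint k\,d\mu'(x)\,d\mu(y)\Big|\le C\|\mu'\|_h\|\mu\|_h,\qquad\|k\mu\|_\nu\le C\|\mu\|_h .$$

*Proof.* By (W1) and (W2), $|\hat K(\xi)|\le C\langle\xi\rangle^{-2r}$. Cut off $\beta$ outside the support of $K$ and expand $\beta=\sum_ne^{2\pi in\cdot x}\beta_n(z)$. The transforms $\hat\beta_n(\xi)$ decay faster than any power of $\langle n\rangle\langle\xi\rangle$. Using $\langle\xi\rangle\le\langle\xi-\xi'\rangle\langle\xi'\rangle$, we get
$$|\widehat{\beta_nK}(\xi)|\le c_n\langle\xi\rangle^{-2r},$$
with $c_n$ rapidly decreasing. The same inequality and (W1) give
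$$|\widehat{\beta_nK}(hl)|\le Cc_n\langle n\rangle^r\,\hat W(hl)^{1/2}\,\hat W(h(l+n))^{1/2}.$$
The double integral equals $\sum_{n,l}\widehat{\beta_nK}(hl)\hat\mu'(-l-n)\hat\mu(l)$. Apply Cauchy–Schwarz in $l$ and sum over $n$. The second bound follows by taking $\mu'=f\nu$ and using Lemma 2.2. ∎

Since $W$ vanishes on the unit sphere, $\Theta_{ij}$ is not bounded by a multiple of $W_{ij}$. The next lemma replaces that bound. Fix a smooth probability density $\chi$ supported in $B(0,1/4)$, and set $\chi_h=h^{-d}\chi(\cdot/h)$, $\bar\nu=\chi_h*\nu$ and $Z=\{\bar\nu<1/2\}$. As $|\hat\chi|^2\le C\hat W$,
$$|Z|\le4\|\bar\nu-1\|_{L^2}^2\le C\|\sigma\|_h^2.\tag{2.5}$$

**Lemma 2.4.** *For any $f$,*
$$\sum_{i,j}V_iV_j\Theta_{ij}(f_i-f_j)^2\le C\mathcal D(f)+C\|f\|_\infty^2\|\sigma\|_h^2 .$$

*Proof.* Take $|x_i-x_j|\le h$, and let $B$ be the ball of radius $h/8$ about the midpoint. Suppose that $B$ contains a point $x\notin Z$. Then $\nu(B(x,h/4))\ge ch^d$, and every particle $x_l\in B(x,h/4)$ is within $7h/8$ of both $x_i$ and $x_j$. Averaging over these particles gives
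$$(f_i-f_j)^2\le C\sum_lV_l\big[W_{il}(f_i-f_l)^2+W_{jl}(f_j-f_l)^2\big].$$
Otherwise $B\subset Z$, and $(f_i-f_j)^2\le C\|f\|_\infty^2h^{-d}|Z\cap B(x_i,h)|$. Sum against $V_iV_j\Theta_{ij}$, using Lemma 2.2 and (2.5). ∎

### 2.3. Expansion of the energy and of the stress

Fix a smooth function $s$ and a smooth divergence-free field $u$. Put
$$w_i=s_i-s(x_i),\qquad\ell_i=w_i-\lambda_i,\qquad\ell_{ij}=\ell_i-\ell_j,\qquad b(x,y)=s(x)-s(y),$$
and $b_{ij}=b(x_i,x_j)$. The $\ell_i$ are bounded, and $a_{ij}=b_{ij}+\ell_{ij}$ for regular pairs. We measure the distance from equilibrium with entropy profile $s$ by
$$R=\mathcal U+\|\sigma\|_h^2+\mathcal D(\ell).$$
We write $R_0$ for this quantity when $s=0$.

Let $J(x,y)=\nabla W_h(x-y)\cdot(u(x)-u(y))$. The variation of $E$ along $u$ is
$$\Sigma(u):=\sum_i\nabla_{x_i}E\cdot u(x_i)=\sum_{i,j}V_iV_jJ_{ij}P_ie^{a_{ij}}.\tag{2.6}$$
All statements involving $J$ or $\Sigma$ assume (W2). The kernels $W_h(x-y)$ and $J$ are symmetric and admissible. They remain admissible after multiplication by $b/h=z\cdot\int_0^1\nabla s(x-\tau hz)\,d\tau$. Since $\operatorname{div}u=0$,
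$$\int J(x,y)g(y)\,dy=u\cdot\nabla(W_h*g)-W_h*(u\cdot\nabla g).\tag{2.7}$$
In particular, $J$ has zero integral in each variable.

We use the subscript $W$ for the kernel $W_h(x-y)$. For $k$ equal to this kernel or to $J$, define
$$Q_k=\sum_{i,j}V_iV_jk_{ij}\big(\tfrac12b_{ij}^2+b_{ij}\ell_{ij}\big),\qquad L(f)=\alpha h^2\Big(\frac12\int sf+\sum_i\omega_iw_if(x_i)\Big),$$
and
$$f_W=\Delta s,\qquad f_J=u\cdot\nabla\Delta s-\Delta(u\cdot\nabla s).$$

**Lemma 2.5.** *With $k'=kb/h$,*
$$Q_k+L(f_k)=2h\sum_iV_i\ell_i\,(k'\sigma)(x_i)+O\big(h^4+h^2(\|\sigma\|_h+\mathcal U^{1/2})\big).\tag{2.8}$$

*Proof.* For smooth $g$, $W_h*g=g+\frac12\alpha h^2\Delta g+O(h^4)$ in every $C^j$ norm. With (2.7), this gives in both cases
$$\int k(x,y)b(x,y)\,dy=-\tfrac12\alpha h^2f_k(x)+O(h^4).\tag{2.9}$$
The kernel $kb^2/h^2$ is admissible, and $\|\nu\|_h+\|1\|_h\le C$. Hence replacing $d\nu\,d\nu$ by $dx\,dy$ in $\frac12\iint kb^2\,d\nu\,d\nu$ costs $O(h^2\|\sigma\|_h)$. By symmetry and (2.9),
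$$\frac12\iint kb^2\,dx\,dy=\iint s(x)\,kb\,dy\,dx=-\frac{\alpha h^2}2\int sf_k+O(h^4).$$
Again by symmetry, the other part of $Q_k$ is
$$2\sum_iV_i\ell_i\int(kb)(x_i,y)\,d\nu(y)=-\alpha h^2\sum_iV_i\ell_if_k(x_i)+2h\sum_iV_i\ell_i(k'\sigma)(x_i)+O(h^4).$$
Finally, $\sum V_i\ell_if_k(x_i)=\sum\omega_iw_if_k(x_i)+O(\mathcal U^{1/2})$ by (2.3). ∎

**Proposition 2.6.** *For $h\le h_0$,*
$$cR\le F-Q_W\le C(R+h^4),\qquad|\Sigma(u)-Q_J|\le C(R+h^4).\tag{2.10}$$
*For $s=0$ the terms $h^4$ can be omitted, so that*
$$cR_0\le F\le CR_0,\qquad|\Sigma(u)|\le CF.\tag{2.11}$$

*Proof.* By (2.3) and Lemma 2.2, the sum of $V_iV_j\Theta_{ij}$ over irregular pairs is at most $C\mathcal U$. Also $|b_{ij}|\le Ch$ whenever $\Theta_{ij}\neq0$.

*Lower bound on the energy.* For regular pairs,
$$\cosh a_{ij}-1\ge\tfrac12b_{ij}^2+b_{ij}\ell_{ij}+\tfrac12\ell_{ij}^2 .$$
For irregular pairs, $\cosh a_{ij}-1\ge0\ge\frac12b_{ij}^2+b_{ij}\ell_{ij}-Ch$. Thus (2.1) gives
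$$F-Q_W\ge(1-Ch)\,\mathcal U+\|\sigma\|_h^2+\frac12\sum_{\text{regular}}V_iV_jW_{ij}\ell_{ij}^2 .$$
The irregular part of $\mathcal D(\ell)$ is at most $C\mathcal U$, so the right side is at least $cR$ for small $h$.

*Upper bound on the energy.* For every pair with $\Theta_{ij}\ne0$,
$$\big|\cosh(b_{ij}+\ell_{ij})-1-\tfrac12b_{ij}^2-b_{ij}\ell_{ij}\big|\le C(\ell_{ij}^2+b_{ij}^4).\tag{2.12}$$
This handles the regular pairs. Over irregular pairs, the sum of $V_iV_jW_{ij}\cosh a_{ij}$ equals that of $V_iV_jW_{ij}e^{a_{ij}}$. By (2.2), the terms with $i$ irregular contribute $\sum_{i\text{ irregular}}V_i$. Those with $i$ regular and $j$ irregular contribute at most $C\sum_{j\text{ irregular}}V_jq_j$. Both are $O(\mathcal U)$, as is the irregular part of $Q_W$.

*The stress.* We have $|J_{ij}|\le C\Theta_{ij}$ and
$$P_ie^{a_{ij}}=q_i^{\gamma-1}q_je^{s_i-s_j}\le C(q_i^\gamma+q_j^\gamma).$$
For regular pairs this quantity equals $e^{\gamma\lambda_i}e^{b_{ij}+\ell_{ij}}$. By (2.3), we may make this replacement for all pairs in (2.6), at a cost $O(\mathcal U)$. Put $\theta_i=e^{\gamma\lambda_i}-1$, so that $\|\theta\|_\nu^2\le C\mathcal U$, and decompose
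$$e^{\gamma\lambda_i}e^{b_{ij}+\ell_{ij}}=e^{b_{ij}+\ell_{ij}}+\theta_i(1+b_{ij})+\theta_i\big(e^{b_{ij}+\ell_{ij}}-1-b_{ij}\big).$$
In the first term, the symmetry of $J$ lets us replace the exponential by $\cosh$. By (2.12) and Lemma 2.4, its contribution is
$$\iint J\,d\nu\,d\nu+Q_J+O(R+h^4).$$
Moreover $\iint J\,d\nu\,d\nu=\iint J\,d\sigma\,d\sigma=O(R)$, by (2.7) and Lemma 2.3.

For the second term, $J(1+b)$ is admissible, and its integral in $y$ is $O(h^2)$ by (2.7) and (2.9). The contribution is therefore at most $C\|\theta\|_\nu(h^2+\|\sigma\|_h)$.

The third term is bounded by $C|\theta_i|(|\ell_{ij}|+b_{ij}^2)$. It contributes $O(R+h^4)$ by Lemmas 2.2 and 2.4.

All the errors $h^4$ came from $b$, which vanishes when $s=0$. ∎

Now define
$$G=F+L(\Delta s)=F-\frac{\alpha h^2}2\int|\nabla s|^2+\alpha h^2\sum_i\omega_iw_i\Delta s(x_i).$$
By (2.3), $\|\ell\|_\nu\le C(\|w\|+\mathcal U^{1/2})$. By Lemma 2.3, the right side of (2.8) is then bounded by
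$$C\big(h^4+h^2R^{1/2}+hR+h\|w\|R^{1/2}\big).$$
Set $\eta=h^4+h^2\|w\|^2$. Young's inequality and (2.10) give, after reducing $h_0$,
$$cR-C\eta\le G\le C(R+\eta),\qquad|\Sigma(u)+L(f_J)|\le C(R+\eta).\tag{2.13}$$

## 3. Convergence towards smooth solutions

### 3.1. Estimates on the initial datum

**Lemma 3.1.** *For the data (1.2), the following hold at time zero.*

1. *If $s^0$ is smooth and $s=s^0$, then $R+|G|\le C(h^4+\delta_N^2)$.*
2. *If $s^0$ is as in (1.6), then $F\le C(h+\delta_N^2)$.*
3. *If $s^0=0$, then $F\le C\delta_N^2$.*

*Proof.* Let $\sigma^0=\sum\omega_i\delta_{x_i^0}-1$. The values $q_i=\sum_j\omega_jW_{ij}e^{s_i-s_j}$ are bounded by $Me^{2S}$, so $U(q_i)+\lambda_i^2\le C(q_i-1)^2$. Also $\sigma=\sigma^0+(1-q)\nu$. By Lemma 2.2,
$$R\le C\big(\delta_N^2+\|q-1\|_\nu^2+\mathcal D(w)\big).$$

In case 1, $w=0$ and $q_i-1=(k\sigma^0)(x_i)+O(h^2)$, with the admissible kernel $k=W_he^b$. Apply Lemma 2.3 and (2.13).

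In case 3, take $s=0$. Then $w=0$ and $q_i-1=(W_h*\sigma^0)(x_i)$ exactly. Apply Lemma 2.3 and (2.11).

In case 2, again take $s=0$. The same formula for $q_i$ holds for particles farther than $h$ from $\partial\Omega$. The others have total $\nu$-measure at most $Ch$, by Lemma 2.2, and only pairs of these contribute to $\mathcal D(w)$. Apply (2.11). ∎

### 3.2. Modulated energy

Let $(u,s,p)$ be as in Theorem 1.1, with $p$ normalized to have zero mean. We use Section 2.3 with $s=s(t)$ and $u=u(t)$. Write $y_i=v_i-u(t,x_i)$ and $D_t=\partial_t+u\cdot\nabla$. For a constant $\Lambda$, define
$$\mathcal H=\frac12\sum_im_i|y_i|^2+\frac G{\varepsilon^2}+\Lambda\|w\|^2-\sum_i\omega_ip(t,x_i),$$
$$\mathcal E=\sum_im_i|y_i|^2+\|w\|^2+\frac R{\varepsilon^2}.$$
Since $\kappa_h\le\bar\kappa$, we have $\varepsilon^{-2}\eta\le C(\varepsilon^2+\|w\|^2)$. By (2.4), the last term of $\mathcal H$ is $O(R^{1/2})$. Thus (2.13) and Young's inequality show that, for $\Lambda$ large enough,
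$$\mathcal H\ge c\,\mathcal E-C\varepsilon^2.\tag{3.1}$$
We fix such a $\Lambda$. Lemma 3.1 gives
$$\mathcal H(0)\le C(\varepsilon^2+\delta_N^2/\varepsilon^2).\tag{3.2}$$

### 3.3. Time derivative of the modulated energy

In the sums below, fields are evaluated at $(t,x_i)$. From $m_i\dot v_i=-\varepsilon^{-2}\nabla_{x_i}E$,
$$\frac d{dt}\Big(\frac12\sum_im_i|y_i|^2+\frac F{\varepsilon^2}\Big)=\frac{\Sigma(u)}{\varepsilon^2}-\sum_im_iy_i\cdot\big(D_tu+(y_i\cdot\nabla)u\big).\tag{3.3}$$
Since $m_i=\omega_ie^{-w_i}\rho(t,x_i)$, the momentum equation in (1.3) gives
$$-m_iD_tu=\omega_ie^{-w_i}(\nabla p+\kappa\Delta s\nabla s).$$
The transport equation gives $\dot w_i=-y_i\cdot\nabla s$ and $D_t\Delta s=f_J$. As $u$ is divergence free, it also gives $\frac d{dt}\int s\Delta s=\int sf_J$. Therefore
$$\frac d{dt}\frac{L(\Delta s)}{\varepsilon^2}=\frac{L(f_J)}{\varepsilon^2}+\kappa_h\sum_i\omega_iy_i\cdot\big(w_i\nabla\Delta s-\Delta s\nabla s\big).$$
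Differentiating the last two terms of $\mathcal H$ as well, we obtain $\mathcal H'=I_1+I_2+I_3+I_4$, where
$$\begin{aligned}I_1&=\varepsilon^{-2}\big(\Sigma(u)+L(f_J)\big),\\ I_2&=\sum_i\omega_iy_i\cdot\big[(e^{-w_i}-1)\nabla p+(\kappa e^{-w_i}-\kappa_h)\Delta s\nabla s\big],\\ I_3&=-\sum_im_iy_i\cdot(y_i\cdot\nabla)u+\sum_i\omega_iw_i\,y_i\cdot(\kappa_h\nabla\Delta s-2\Lambda\nabla s),\\ I_4&=-\sum_i\omega_iD_tp .\end{aligned}$$

### 3.4. Grönwall argument

By (2.13), $|I_1|\le C(\mathcal E+\varepsilon^2)$. The $w_i$ are bounded and $m_i$ is comparable to $\omega_i$, so
$$|I_2|+|I_3|\le C(\mathcal E+|\kappa_h-\kappa|^2).$$
Since $\int D_tp=0$, (2.4) gives $|I_4|\le CR^{1/2}\le C(\mathcal E+\varepsilon^2)$. Together with (3.1), these bounds yield
$$\mathcal H'\le C\mathcal H+C'(\varepsilon^2+|\kappa_h-\kappa|^2).$$
Grönwall's lemma, (3.1) and (3.2) imply
$$\max_{[0,T]}\mathcal E\le C\big(\varepsilon^2+|\kappa_h-\kappa|^2+\delta_N^2/\varepsilon^2\big).$$
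Finally, $\dot x_i=u(t,x_i)+y_i$ with $u$ Lipschitz, so
$$|x_i(t)-\Phi_t(x_i^0)|\le C\int_0^t|y_i|.\tag{3.4}$$
This proves Theorem 1.1. ∎

Taking $\kappa=0$ proves the "if" part of Theorem 1.4.

For the solution (1.6) we have $D_tu=0$. By (3.3) and (2.11), the quantity $\frac12\sum m_i|y_i|^2+\varepsilon^{-2}F$ grows at most exponentially, at a rate independent of $N,h,\varepsilon$. Lemma 3.1(2) and (3.4) give
$$\max_{[0,T]}\mathrm{err}\le C(h+\delta_N^2)/\varepsilon^2 .$$
This proves the "if" part of Theorem 1.5.

### 3.5. The pressure–entropy method

The energy $\tilde E$ is the energy $E$ of an auxiliary system with the same positions, masses $\omega_i$ and zero entropies. Let $\tilde F=\tilde E-1/(\gamma-1)$. Applying (2.11), (2.4) and Lemma 3.1(3) to that system gives
$$\Big|\sum_i\nabla_{x_i}\tilde E\cdot u(x_i)\Big|\le C\tilde F,\qquad\Big|\sum_i\omega_ig(x_i)-\int g\Big|\le C\tilde F^{1/2},\qquad\tilde F(0)\le C\delta_N^2 .$$
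For a smooth Euler solution, replace both $G$ and $R$ by $\tilde F$ in Section 3.2, and take $\Lambda=1$. Then (3.1) and (3.2) hold. The computation of Section 3.3 applies with $L$, $\kappa$ and $\kappa_h$ replaced by zero, and now $|I_1|\le C\varepsilon^{-2}\tilde F$. Grönwall's lemma concludes as before. For (1.6), use (3.3) with $\tilde F$ directly. No relation between $h$ and $\varepsilon$ enters, which proves Theorem 1.6. ∎

## 4. Obstruction to mixing

This section uses only (W1). The compactness arguments are discrete versions of those for nonlocal Dirichlet energies [Po] and phase transitions [Mo].

### 4.1. Reconstruction of the entropy

With $\chi_h,\bar\nu,Z$ as in Section 2.2, define the Lipschitz function
$$\bar s(x)=\frac{\sum_iV_is_i\chi_h(x-x_i)}{\max\{\bar\nu(x),1/2\}},\qquad|\bar s|\le S .$$

**Lemma 4.1.** *There is a function $\Gamma\ge\mathbf 1_Z$ with $\int\Gamma^2\le CF$ such that, almost everywhere,*
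$$h^2|\nabla\bar s(x)|^2+\sum_iV_i\chi_h(x-x_i)(s_i-\bar s(x))^2\le C\Gamma(x)^2.\tag{4.1}$$
*Moreover, for every bounded Lipschitz function $\Psi$,*
$$\Big|\sum_i\omega_i\Psi(x_i,s_i)-\int\Psi(x,\bar s(x))\,dx\Big|\le C_\Psi(h+F^{1/2}).\tag{4.2}$$

*Proof.* Let $I(x)=\{i:|x_i-x|\le h/4\}$ and
$$\Gamma(x)^2=\mathbf 1_Z(x)+h^{-2d}\sum_{i,j\in I(x)}V_iV_j(s_i-s_j)^2 .$$
Then $\int\Gamma^2\le|Z|+C\mathcal D((s_i))$. For the choice $s=0$ we have $s_i=\ell_i+\lambda_i$. Hence (2.3), (2.5), Lemma 2.2 and (2.11) give $\int\Gamma^2\le CF$.

On $Z$, the left side of (4.1) is bounded, by Lemma 2.2. Off $Z$, $\bar s(x)$ is an average of the $s_j$, $j\in I(x)$, with weights at most $Ch^{-d}V_j$. Jensen's inequality gives
$$h^{-d}\sum_{i\in I(x)}V_i(s_i-\bar s(x))^2\le C\Gamma(x)^2 .$$
Almost everywhere off $Z$,
$$\nabla\bar s(x)=\bar\nu(x)^{-1}\sum_iV_i(s_i-\bar s(x))\nabla\chi_h(x-x_i),$$
so Cauchy–Schwarz yields (4.1).

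For (4.2), first replace $\omega_i$ by $V_i$, using (2.3). Next replace $\Psi(x_i,s_i)$ by $\int\chi_h(x-x_i)\Psi(x,\bar s(x))\,dx$. By (4.1), the total cost is $O(h+F^{1/2})$. The sum becomes $\int\bar\nu\,\Psi(x,\bar s)$, and (2.5) concludes. ∎

### 4.2. Smooth entropy profiles

*Proof of Theorem 1.3.* Conservation of energy and Lemma 3.1(1) give
$$\frac{F(t_N)}{\alpha h^2}=\frac12\int|\nabla s^0|^2+\frac{\mathcal K(0)-\mathcal K(t_N)}{\kappa_h}+o(1).\tag{4.3}$$
In particular, $F(t_N)\le Ch^2$. From now on everything is evaluated at $t_N$.

By (4.1), $\bar s$ is bounded in $H^1$. Along a subsequence it converges in $L^2$ to some $s_*\in H^1$. Then (4.2) gives (1.4), first for Lipschitz $\Psi$ and then by approximation. Since $\delta_N\to0$, the measures $\sum\omega_i\delta_{x_i^0}$ converge weakly to Lebesgue measure. Taking $\Psi$ independent of $x$ shows that $s_*$ and $s^0$ are equimeasurable.

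We claim that
$$\liminf\frac F{\alpha h^2}\ge\frac12\int|\nabla s_*|^2.\tag{4.4}$$
Fix any smooth $s$, and use Section 2.3 with $k=W_h$. We first show that
$$\sum_iV_i\ell_i(k'\sigma)(x_i)=o(h).\tag{4.5}$$
By (2.1), $\|\sigma\|_h+\mathcal U^{1/2}\le Ch$. Let $g$ be smooth. By (1.4) and (2.3), $\|\ell-g\|_\nu\to\|s_*-s-g\|_{L^2}$. By Lemma 2.3, replacing $\ell_i$ by $g(x_i)$ in (4.5) costs at most $Ch\|\ell-g\|_\nu$, with $C$ independent of $g$. On the other hand,
$$\sum_iV_ig(x_i)(k'\sigma)(x_i)=\iint g(x)k'(x,y)\,d\sigma\,d\sigma+\int g_h\,d\sigma,$$
where
$$g_h(y)=\frac1h\int W(z)\,g(y+hz)\big(s(y+hz)-s(y)\big)\,dz .$$
Since $\int zW=0$, the function $g_h$ is $O(h)$ in every $C^j$ norm. Both terms are therefore $O(h^2)$. Letting $g$ approach $s_*-s$ in $L^2$ proves (4.5).

Now $F\ge Q_W$ by (2.10). Using (2.8), (4.5) and (1.4),
$$\liminf\frac F{\alpha h^2}\ge\frac12\int|\nabla s|^2-\int(s_*-s)\Delta s=\int\nabla s_*\cdot\nabla s-\frac12\int|\nabla s|^2 .$$
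The supremum over smooth $s$ gives (4.4). Combining it with (4.3),
$$\int|\nabla s_*|^2\le\int|\nabla s^0|^2+\liminf\frac{2(\mathcal K(0)-\mathcal K(t_N))}{\kappa_h}.\tag{4.6}$$
Since $\mathcal K(t_N)\ge0$ and $2\mathcal K(0)\to\int e^{-s^0}|u^0|^2$, this implies (1.5). ∎

*End of the proof of Theorem 1.4.* Suppose that the particles converge but $h/\varepsilon\not\to0$. Along a subsequence, $\kappa_h\to\kappa\in(0,\infty]$, and hence $\delta_N/h\to0$. Apply the preceding proof with $t_N=t_*$.

Convergence of the trajectories implies $\sum\omega_i|s_i-s(t_*,x_i(t_*))|^2\to0$, so $s_*=s(t_*)$. Convergence of the velocities implies
$$2\mathcal K(t_*)\to\int e^{-s^0}|u(t_*,\Phi_{t_*})|^2=\int e^{-s^0}|u^0|^2,$$
because a smooth Euler solution conserves kinetic energy. The last term of (4.6) thus vanishes. This contradicts $\int|\nabla s(t_*)|^2>\int|\nabla s^0|^2$. ∎

### 4.3. Contact discontinuities

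*End of the proof of Theorem 1.5.* Suppose that the particles converge on every bounded interval, and that $h\ge c\varepsilon^2$ along a subsequence. By conservation of energy and Lemma 3.1(2),
$$F(t)\le F(0)+\varepsilon^2\mathcal K(0)\le Ch\qquad\text{for all }t\ge0 .$$

Let $\zeta:\mathbb R\to\mathbb R$ be smooth and Lipschitz, equal to $s_+$ near $s_+$ and to $s_-$ near $s_-$. All the $s_i$ belong to $\{s_+,s_-\}$. Hence (4.1) off $Z$, and $\Gamma\ge1$ on $Z$, give
$$\operatorname{dist}(\bar s,\{s_+,s_-\})\le C\Gamma .$$
It follows that $\Gamma\ge c$ wherever $\zeta'(\bar s)\ne0$. Using (4.1) again,
$$\int|\nabla\zeta(\bar s(t))|\le\frac Ch\int\Gamma^2\le C_1,\tag{4.7}$$
with $C_1$ independent of $t$ and $N$.

Fix $t$ and a smooth function $g$. Apply (4.2) with $\Psi(x,\tau)=g(x)\zeta(\tau)$. By convergence of the trajectories, and since $\partial\Omega$ has measure zero,
$$\lim\int g\,\zeta(\bar s(t))=\lim\sum_i\omega_is^0(x_i^0)\,g(\Phi_t(x_i^0))=\int g\,s(t).$$
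Total variation is lower semicontinuous under this convergence. So (4.7) gives
$$|s_+-s_-|\operatorname{Per}(\Phi_t\Omega)\le C_1\qquad\text{for all }t\ge0 .$$
However,
$$\operatorname{Per}(\Phi_t\Omega)=\int_{\partial\Omega}\big|\mathbf n-t\psi'(x_2)\mathbf n_1e_2\big|\longrightarrow\infty\qquad\text{as }t\to\infty,$$
a contradiction. ∎

## Appendix A. Admissible Wendland kernels

Let $\phi_{n,k}$, $k\ge1$, be the Wendland function of class $C^{2k}$ for dimension $n$. It is positive on $[0,1)$ and vanishes on $[1,\infty)$. By [We, Theorem 10.35], the Fourier transform of $\phi_{n,k}(|\cdot|)$ on $\mathbb R^n$ lies between two positive multiples of $\langle\xi\rangle^{-(n+2k+1)}$. Taking $n=d$ gives (W1).

Now take $n=d+2$, and let $g(|\xi|)$ denote this Fourier transform. Restrict the kernel to $\mathbb R^d$ and call the result $W$. Then
$$\hat W(\xi)=\int_{\mathbb R^2}g\big(\sqrt{|\xi|^2+|\xi'|^2}\big)\,d\xi'=\pi\int_{|\xi|^2}^\infty g(\sqrt\tau)\,d\tau,\qquad\nabla\hat W(\xi)=-2\pi\xi\,g(|\xi|).$$
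After normalization, $W$ satisfies (W1) and (W2) with $2r=d+2k+1$. The example in Section 1.1 is $\phi_{4,1}=\phi_{5,1}$.
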